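# ON THE RESTRICTED ASSIGNMENT PROBLEM WITH A BOUNDED NUMBER OF JOB SIZES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. In the restricted assignment problem each job has a size and a set of eligible machines, and the goal is to minimize the makespan. A 2-approximation algorithm has been known since 1990. The configuration-LP has an integrality gap below 2, but for general instances no polynomial time algorithm is known to find a correspondingly good schedule. Such algorithms are known for instances with two job sizes. To our knowledge, the question has been open already for three.

We settle it for every fixed number of sizes. If at most $d$ distinct sizes exceed half of the optimal makespan, we obtain a $(2-\Omega((d+1)^{-17}))$-approximation in polynomial time. The remaining sizes and the sets of eligible machines are arbitrary.

The algorithm is based on an exchange resembling one in the integrality gap construction of Verschae and Wiese: a machine raises its share of a big job by passing a proportional share of its small jobs to other machines. We carry out many such exchanges at once and choose them by vector balancing.

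## 1. INTRODUCTION

An instance of the *restricted assignment problem* consists of $n$ jobs and a set $M$ of machines. Job $j$ has a size $p_j\in\mathbb N^+$ and must be assigned to a machine of a given nonempty set $M_j\subseteq M$. The objective is to minimize the makespan, that is, the largest total size on a machine. We denote its optimal value by $OPT$. This is the best studied special case of scheduling on unrelated machines, where the size of a job may depend on the machine.

Lenstra, Shmoys, and Tardos [9] give a 2-approximation algorithm. It is a long-standing question whether a constant below 2 can be achieved in polynomial time for restricted assignment. We study this question when the number of different sizes is bounded. The sizes themselves are part of the input, so their ratios are unbounded.

### 1.1. Makespan Minimization.

**Unrelated machines.** The problem is $NP$-hard to approximate better than $3/2$ [9], and further conditional hardness results appear in [14]. Verschae and Wiese [13] prove that the configuration-LP has an integrality gap of 2, even with two finite processing times and two machines per job. They also obtain ratios below 2 when the processing times differ by a factor of at most three, or are bounded multiples of a common unit.

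**Restricted assignment.** Svensson [12] bounds the gap of the configuration-LP by $33/17$. Jansen and Rohwedder [7, 8] improve this to $11/6$ and give an $(11/6+\varepsilon)$-approximation in quasi-polynomial time. If every job has at most two eligible machines, Ebenlendr, Krčál, and Sgall [4] achieve $7/4$ in polynomial time.

**Two job sizes.** Closest to our work is that of Chakrabarty, Khanna, and Li [3], who give a polynomial time $(2-\delta)$-approximation for two sizes and some constant $\delta>0$. Annamalai [1] improves the ratio to $17/9+\varepsilon$. The difficult case for two sizes consists of tiny jobs and jobs that fill a machine. With a third size there can also be medium jobs, whose rounding errors are not negligible.

### 1.2. Vector Balancing.

We use the recent algorithmic solution of the Komlós problem as a black box.

**Theorem 1** (Guo, Fang, and Lu [5], see also [6]). *There are an absolute constant $K\in\mathbb N^+$ and a polynomial time algorithm that, given vectors $u_1,\dots,u_N$ of Euclidean norm at most 1, finds signs $\varepsilon_i\in\{-1,1\}$ with $\|\sum_i\varepsilon_iu_i\|_\infty\le K$.*

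### 1.3. Our Contribution.

We show that the factor 2 can be beaten whenever the job sizes avoid an interval of constant relative length between $OPT/2$ and $OPT$. This covers every fixed number of sizes.

The main step resembles the gap construction of Verschae and Wiese [13]. In their fractional solution, a machine gains a share of a big job in proportion to the small jobs that its neighbors take over, and repeating this amplifies a tiny share to a constant one. Integral schedules cannot follow, because a displaced small job is big on its new machine. In restricted assignment a displaced job keeps its size, and our algorithm uses a similar exchange. Tiny shares of big jobs on nearly full machines are either removed or amplified to a constant. Conflicts between exchanges are resolved by forming pairs and keeping one member of each, as in the MaxMin algorithm of [13].

Some other ingredients are also borrowed. Making the positive shares of big jobs large is a step in [3]. Organizing the big jobs in a forest follows Bansal and Sviridenko [2], and rounding one binary digit at a time follows Lovász, Spencer, and Vesztergombi [10].

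We do not obtain a constant below 2 for an unbounded number of sizes. That question remains open. Our constants are very small and have not been optimized.

## 2. THE LINEAR PROGRAM

Fix a target makespan and scale it to 1. We may assume that $p_j\le1$ for all $j$. In Sections 2 and 3 we are given numbers $0\le q<H$ with $1/2\le H\le1$ such that **no job size lies in $(q,H]$**. Put $\kappa:=H-q$. A job is *big* if $p_j>H$ and *small* otherwise.

**The relaxation.** A *fractional assignment* is a vector $x\ge0$ with $\sum_i x_{ij}=1$ for every job $j$ and $x_{ij}=0$ for $i\notin M_j$. For such a vector let
$$y_i:=\sum_{j\text{ big}}x_{ij},\qquad S_i:=\sum_{j\text{ small}}p_jx_{ij}.$$
We require for every machine $i$ that
$$y_i\le1,\tag{2.1}$$
$$S_i+Hy_i\le1,\tag{2.2}$$
$$\sum_{j\text{ small}}p_j\max\{0,\,x_{ij}+y_i-1\}\le(1-H)\,y_i.\tag{2.3}$$
With one auxiliary variable for each maximum, this is a linear program of polynomial size.

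Every schedule of makespan at most 1 is feasible for it. Indeed, two big jobs do not fit on one machine, which gives (2.1), and (2.2) is clear. If $y_i=0$, the left side of (2.3) is zero. If $y_i=1$, it equals $S_i\le1-H$.

**Rounding with slots.** The rounding of Shmoys and Tardos [11] allows us to count every big job as if it had size $q$.

**Lemma 2.** *Let $0<\delta\le\kappa/2$. Suppose that in a fractional assignment every machine $i$ satisfies one of the conditions*

* (F) $y_i=0$ and $S_i\le1+\kappa/2$,
* (G) $y_i\le1$ and $S_i+qy_i\le1-\delta$.

*Then a schedule of makespan at most $2-\delta$ can be found in polynomial time.*

*Proof.* On each machine, sort the positive job fractions by non-increasing job size. Cut the list into slots of total fraction 1, where the last slot may contain less. This defines a fractional matching between jobs and slots that covers all jobs. We compute an integral matching in its support that also covers all jobs.

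Since $y_i\le1$, big jobs occur only in the first slot of machine $i$. A job matched to a later slot is therefore small, and it is no larger than any job in the preceding slot. Hence its size is at most the average of $\min\{p_j,q\}$ over the preceding slot. The later slots thus contribute at most $S_i+qy_i$ in total. The first slot contributes at most 1 in case (G), and at most $q\le1-\kappa$ in case (F). □

By (2.2), we have $S_i+qy_i\le1-\kappa y_i$. So the obstacles are the nearly full machines on which $y_i$ is positive but tiny. In the next section we remove them and obtain our main result.

**Theorem 3.** *Given a solution of (2.1)–(2.3), a schedule of makespan at most $2-\Omega(\kappa^{17})$ can be computed in time polynomial in the input size and $1/\kappa$.*

## 3. AMPLIFYING THE SHARES OF BIG JOBS

Fix a solution $x$ of the linear program and let $g:=\kappa/10$, so that $H=q+10g$ and $g\le1/10$. Call machine $i$ *tight* if $S_i>1-g$ and *loose* otherwise. By (2.2), a tight machine has $y_i\le2g$. A loose machine satisfies
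$$S_i+qy_i\le1-5g^2.\tag{3.1}$$
For $y_i\ge g/2$ this follows from (2.2), and for $y_i<g/2$ the left side is at most $1-g/2$.

For a vector $a$ and a set $X$ of indices we write $a(X):=\sum_{e\in X}a_e$.

### 3.1. Moving Small Jobs.

Let $i$ be a tight machine with $y_i>0$. For every machine $k\ne i$ and every small job $j$ define
$$f_{ikj}:=\frac{(1-g)\,x_{ij}\,x_{kj}}{\max\{y_i,\,1-x_{ij}\}},\qquad v_{ik}:=\sum_{j\text{ small}}p_jf_{ikj}.$$
We group the machines $k\neq i$ into *routes* of $i$, using a parameter $\alpha\in(0,g]$ that is fixed later.

* Every $k$ with $v_{ik}\ge\alpha$ forms a *direct route* $\{k\}$.
* The remaining machines together form one *diffuse route* if their values $v_{ik}$ sum to at least $g$. Otherwise they are not used.

Routes of different machines are regarded as different. The volume of a route $\rho$ of $i$ is $v_\rho:=\sum_{k\in\rho}v_{ik}\ge\alpha$. Let $V_i$ be the total volume of the routes of $i$.

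To *send* $u\in\mathbb R$ along $\rho$ means to move a fraction $uf_{ikj}/v_\rho$ of each small job $j$ from $i$ to each $k\in\rho$. This lowers $S_i$ by $u$ and raises $S_k$ by $uv_{ik}/v_\rho$. For negative $u$, the jobs move towards $i$.

**Lemma 4.** *Every tight machine $i$ with $y_i>0$ satisfies $q+7g\le V_i\le1$. Moreover, suppose that along every route $\rho$ of every such machine $i$ we simultaneously send a value*
$$u_\rho\in[-y_iv_\rho,\ gv_\rho].$$
*Then the small jobs are again fractionally assigned to eligible machines.*

*Proof.* Since $\sum_{k\ne i}x_{kj}=1-x_{ij}$, we have
$$\sum_{k\ne i}f_{ikj}=(1-g)\,x_{ij}\left(1-\frac{\max\{0,\,x_{ij}+y_i-1\}}{y_i}\right)\le x_{ij}.$$
Hence $V_i\le S_i\le1$. The same identity and (2.3) give
$$\sum_{k\neq i}v_{ik}\ge(1-g)\bigl(S_i-(1-H)\bigr)\ge(1-g)(H-g)\ge H-2g.$$
The unused machines account for less than $g$ of this sum. Thus $V_i\ge H-3g=q+7g$.

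For the second claim, consider an entry $x_{kj}$. Routes of $k$ with positive values decrease it by at most $g\sum_{k'}f_{kk'j}\le gx_{kj}$. Routes of other machines with negative values decrease it by at most
$$\sum_{i\ne k}y_if_{ikj}\le(1-g)\,x_{kj}\sum_{i\ne k}x_{ij}\le(1-g)\,x_{kj}.$$
So the entry remains nonnegative. Zero entries do not change, and each job keeps total fraction 1. □

### 3.2. Big Jobs on Loose Machines.

For a big job $j$, let $r_j:=\sum_{i\text{ tight}}x_{ij}$. We will not be able to preserve these numbers individually. The next lemma shows that control over the intervals of one ordering is enough. Put $\beta:=g^3/3$.

**Lemma 5.** *One can compute in polynomial time an ordering of the big jobs with the following property. Let $r'\ge0$ satisfy*
$$r'(I)\ge(1+g)\,r(I)-\beta\qquad\text{for every interval } I \text{ of the ordering.}\tag{3.2}$$
*Then a fraction $\max\{0,1-r'_j\}$ of every big job $j$ can be placed on eligible loose machines so that each loose machine $k$ receives a total fraction of at most $c_k:=\min\{1,\,y_k+g^2\}$.*

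*Proof.* Consider $x$ on the bipartite graph of big jobs and loose machines. By alternately increasing and decreasing values along cycles, we make its support a forest. This preserves the sum $1-r_j$ at each job and the sum $y_k$ at each machine.

Root every tree. Delete each edge that joins a job to its parent and has value less than $\beta$. Let $F$ be the resulting rooted forest, and order the jobs as they appear in a preorder traversal of $F$. We use only edges of $F$ and denote neighborhoods in $F$ by $N(\cdot)$.

By the max-flow min-cut theorem, it suffices to prove for every set $X$ of big jobs that
$$r'(X)\ge D:=|X|-c(N(X)).$$
We may assume that $X\cup N(X)$ is connected in $F$ and that $D>0$.

Let $b$ be the number of jobs outside $X$ whose parent in $F$ belongs to $N(X)$. Take the subtree rooted at the top vertex of $X\cup N(X)$ and remove the subtrees of these $b$ jobs. What remains is exactly $X\cup N(X)$. Therefore $X$ is a disjoint union of at most $b+1$ intervals.

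A job that lost an edge is a root of $F$, so $X$ contains at most one such job. Each of the $b$ jobs above has value at least $\beta$ on its parent. Consequently $y(N(X))\ge|X|-r(X)-\beta+b\beta$, which means that
$$D\le r(X)+\beta-b\beta-\sum_{k\in N(X)}(c_k-y_k).\tag{3.3}$$
All terms $c_k-y_k$ are nonnegative. If $c_k=1$ for all $k\in N(X)$, then $D$ is a positive integer, and (3.3) gives $r(X)\ge1-\beta$. Otherwise some term $c_k-y_k$ equals $g^2$, and (3.3) gives $r(X)\ge g^2-\beta$. In both cases $g\,r(X)\ge2\beta$. By (3.2) and (3.3),
$$r'(X)\ge(1+g)\,r(X)-(b+1)\beta\ge r(X)+\beta-b\beta\ge D.\qquad□$$

### 3.3. Selecting the Exchanges.

We formulate the selection step abstractly. Let $O$ be a finite set of *options*, partitioned into *blocks*. Each option $o$ has

* a *mass* $m_o>0$,
* a nonnegative vector $a_o$ of Euclidean norm at most 1,
* a *host* machine, and possibly a *target* machine different from the host.

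An option *touches* its host and its target. Let $w_k$ be the total mass of the options touching machine $k$, and let $\mathrm{In}_k$ be the set of options with target $k$.

**Lemma 6.** *There is an absolute constant $c_0\ge2$ with the following property. Let $\gamma\in(0,1)$, $\tau>0$, and $\Gamma:=c_0/\gamma^4$. In time polynomial in the input size and $m(O)/\tau$, one can compute amounts $z_o\in\{0\}\cup[\tau,\infty)$ such that*

* (a) *every coordinate of $\sum_o(z_o-m_o)a_o$ is at most $\Gamma\tau$,*
* (b) *every block $Q$ satisfies $z(Q)\ge(1-\gamma)m(Q)-\Gamma\tau$,*
* (c) *every machine $k$ satisfies at least one of the following:*
  * (c1) *at most one option with positive amount touches $k$,*
  * (c2) *$w_k\ge\tau$ and $z(\mathrm{In}_k)\le m(\mathrm{In}_k)+\gamma w_k$.*

Rounding all masses to multiples of a single unit would not handle the machines for which $w_k$ is close to that unit. We therefore use three units. The following lemma treats one of them and is proven in Appendix A.1. Put $s:=4(3K+2)$ and $C:=9K+1$.

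**Lemma 7.** *Let $P$ be a set of options with values $\xi_o\ge0$ and vectors $u_o$ of Euclidean norm at most 3. Assume that for each machine $k$, one coordinate of $u_o$ is the indicator of whether $o$ touches $k$. Let $W$ be a set of machines, each touched by options of total value at most $2^{-s}$. Then one can compute integers $n_o\ge0$, in time polynomial in the input size and $\xi(P)$, such that*
$$\Bigl\|\sum_{o\in P}(n_o-\xi_o)u_o\Bigr\|_\infty\le C\qquad\text{and}\qquad\sum_{o\in P\text{ touching }k}n_o\le1\quad\text{for all }k\in W.$$

*Proof of Lemma 6.* Let $R:=2^sC/\gamma$ and $t_\ell:=\tau R^{2(\ell-1)}$ for $\ell=1,2,3$. Choose $c_0$ so that $\Gamma=4CR^4$, that is, $\Gamma\tau=4Ct_3$.

The three open intervals $(t_\ell/R,\,t_\ell R)$ are disjoint, and an option touches at most two machines. So we can give each option a *level* $\ell$ such that none of its machines $k$ has $w_k$ in the $\ell$-th interval. Let $O_\ell$ be the set of options of level $\ell$, and let
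$$W_\ell:=\{k: w_k\le t_\ell/R\}.$$
Note that $W_1\subseteq W_2\subseteq W_3$.

We process the levels in increasing order. At stage $\ell$, say that $o\in O_\ell$ *displaces* an option $o'$ of lower level if both touch a common machine of $W_\ell$. For every block $Q$ define, using the current amounts,
$$h_{oQ}:=\frac1{t_\ell}\sum_{o'\in Q\text{ displaced by }o}z_{o'}.$$
Let $u_o$ be the concatenation of five vectors: $a_o$, the indicator of the block of $o$, the indicator of the machines touched by $o$, the indicator of its target, and $h_o$.

Apply Lemma 7 to $O_\ell$ with $\xi_o=m_o/t_\ell$ and $W=W_\ell$, and set $z_o:=t_\ell n_o$. Then *cancel* every option displaced by some $o\in O_\ell$ with $n_o>0$, by setting its amount to zero.

We check the hypotheses of Lemma 7. A machine $k\in W_\ell$ is touched by total value at most $1/R\le2^{-s}$. By the guarantees of the earlier stages, the total amount of lower level touching it is at most
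$$w_k+C\sum_{\ell'<\ell}t_{\ell'}\le\frac{t_\ell}R+\frac{2Ct_\ell}{R^2}\le\frac{2t_\ell}R.$$
Hence $\|h_o\|_1\le4/R\le1$, and so $\|u_o\|_2^2\le6$.

*Property (a).* Stage $\ell$ causes an error of at most $Ct_\ell$ in each coordinate. Cancellations only decrease the sum, since $a_o\ge0$. The total excess is at most $2Ct_3$.

*Property (b).* Let $Z$ be the amount in $Q$ before stage $\ell$. Each option of lower level is displaced by options of total mass at most $2t_\ell/R$. Thus the amount cancelled in $Q$ at this stage is at most
$$\sum_{o\in O_\ell}t_\ell n_oh_{oQ}\le\sum_{o\in O_\ell}m_oh_{oQ}+Ct_\ell\le\frac{2Z}R+Ct_\ell.$$
The stage also adds an amount of at least $m(Q\cap O_\ell)-Ct_\ell$ to $Q$. After all three stages,
$$z(Q)\ge(1-2/R)^2\,m(Q)-2C(t_1+t_2+t_3)\ge(1-\gamma)m(Q)-\Gamma\tau.$$

*Property (c).* Call an option *surviving* if its final amount is positive. Suppose first that $k$ is touched by a surviving option of some level $\ell$ with $k\in W_\ell$, and choose $\ell$ maximal. Since the sets $W_\ell$ increase, no surviving option of higher level touches $k$. By Lemma 7, only one of level $\ell$ does. Those of lower level were cancelled, so (c1) holds. It also holds if no surviving option touches $k$.

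In the remaining case, every surviving option touching $k$ has a level $\ell$ with $k\notin W_\ell$. The choice of levels then gives $w_k\ge Rt_\ell\ge\tau$. Summing the guarantee for the target coordinate over these levels, we get
$$z(\mathrm{In}_k)\le m(\mathrm{In}_k)+C\sum_{\ell:\,t_\ell\le w_k/R}t_\ell\le m(\mathrm{In}_k)+\frac{2Cw_k}R.$$
This implies (c2). □

### 3.4. Constructing the Schedule.

We can now prove the main theorem.

**Theorem 3.** *Given a solution of (2.1)–(2.3), a schedule of makespan at most $2-\Omega(\kappa^{17})$ can be computed in time polynomial in the input size and $1/\kappa$.*

*Proof.* Set
$$\gamma:=\frac g2,\qquad\Gamma:=\frac{c_0}{\gamma^4},\qquad\mu:=\frac\beta4,\qquad\alpha:=\frac{g^3}{4\Gamma^2},\qquad\tau:=\frac{g\alpha}{2\Gamma},\qquad\delta:=\frac{g\tau}2.$$
Then $\tau\le\alpha\le\mu\le g$ and $\delta=\Theta(\kappa^{17})$. We construct a fractional assignment to which Lemma 2 applies.

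**The options.** Create an option $o=(j,i,\rho)$ for every big job $j$, every tight machine $i$ with $x_{ij}>0$, and every route $\rho$ of $i$. Its host is $i$, and its mass is
$$m_o:=x_{ij}v_\rho/V_i.$$
If $\rho=\{k\}$ is direct, the target of $o$ is $k$. Otherwise $o$ has no target. We write $m(\rho)$ and $z(\rho)$ for sums over the options with route $\rho$. The options of job $j$ have total mass $r_j$, those hosted by $i$ have total mass $y_i$, and $m(\rho)=y_iv_\rho/V_i$.

List the options according to the ordering of their jobs in Lemma 5. Cut the list into blocks of mass $\mu$, except that the last block may be lighter. Where necessary, split an option into copies that share its mass.

Let $\lambda_{ok}:=v_{ik}/v_\rho$ if the route $\rho$ of $o$ is diffuse and contains $k$, and let $\lambda_{ok}:=0$ otherwise. Since $\lambda_{ok}\le\alpha/g$ and $\sum_k\lambda_{ok}\le1$, we have $\sum_k\lambda_{ok}^2\le\alpha/g$.

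The vector $a_o$ has one coordinate for each route, equal to $1/2$ for the route of $o$ and zero for the others. It also has the coordinate $\Gamma\lambda_{ok}/g$ for each machine $k$. Thus $\|a_o\|_2^2\le1/4+\Gamma^2\alpha/g^3=1/2$.

Let $z$ be given by Lemma 6. Property (a) says that for all routes $\rho$ and machines $k$,
$$z(\rho)\le m(\rho)+g\alpha,\qquad\sum_oz_o\lambda_{ok}\le\sum_om_o\lambda_{ok}+g\tau.\tag{3.4}$$

**The small jobs.** Along each route $\rho$ of each machine $i$, send
$$u_\rho:=(q+5g)\,z(\rho)-(q+7g)\,m(\rho).$$
Note that $q+7g\le1$. By (3.4) we have $u_\rho\le g\alpha\le gv_\rho$. Since $V_i\ge q+7g$, we also have $u_\rho\ge-y_iv_\rho$. So Lemma 4 applies.

**The big jobs.** Discard the old assignment of the big jobs. For every option $o=(j,i,\rho)$, put a fraction $(1+3g)z_o$ of job $j$ on machine $i$. Let $r'_j$ be the total fraction of $j$ placed in this way.

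By property (b), and since $\Gamma\tau=g\alpha/2\le g\mu/2$, every block of mass $\mu$ has amount at least $(1-g)\mu$. The options of an interval $I$ of jobs contain such blocks of total mass at least $r(I)-2\mu$. Using $(1+3g)(1-g)\ge1+g$, we obtain
$$r'(I)\ge(1+g)(r(I)-2\mu)\ge(1+g)\,r(I)-\beta.$$
By Lemma 5, a maximum flow computation places the missing fractions on loose machines. If $r'_j>1$, we scale down the fractions of $j$ so that they sum to 1.

We now have a fractional assignment of all jobs. Denote its quantities by $y'_k$ and $S'_k$.

**The incoming load.** By (3.4), the diffuse routes of other machines add at most $g\tau$ to the small load of machine $k$. The direct routes add
$$E_k:=(q+5g)\,z(\mathrm{In}_k)-(q+7g)\,m(\mathrm{In}_k).$$
In case (c1), any positive amount in $\mathrm{In}_k$ belongs to a single route. Then (3.4) gives $z(\mathrm{In}_k)\le m(\mathrm{In}_k)+g\alpha$. Therefore
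$$E_k\le g\alpha\ \text{ in case (c1)},\qquad E_k\le-2g\,m(\mathrm{In}_k)+\tfrac g2w_k\ \text{ in case (c2)}.\tag{3.5}$$

**Loose machines.** A loose machine $k$ hosts no option, so $w_k=m(\mathrm{In}_k)$. Hence $E_k\le g\alpha$ in both cases. By Lemma 5, $y'_k\le\min\{1,y_k+g^2\}$. Together with (3.1), this gives
$$S'_k+qy'_k\le1-5g^2+g\alpha+g\tau+g^2\le1-2g^2\le1-\delta.$$
So $k$ satisfies (G).

**Tight machines.** Let $k$ be tight, and let $Y_k$ be the total amount of the options it hosts. It has at most $1/\alpha$ routes, because each has volume at least $\alpha$ and their total volume is at most 1. By (3.4), $Y_k\le y_k+g\le3g$. Hence $y'_k\le(1+3g)Y_k\le1$.

The routes of $k$ change its small load by $(q+7g)y_k-(q+5g)Y_k$. Moreover, $qy'_k\le(q+3g)Y_k$, and (2.2) gives $S_k\le1-(q+10g)y_k$. Adding up,
$$S'_k+qy'_k\le1-3gy_k-2gY_k+E_k+g\tau.\tag{3.6}$$
We distinguish three cases.

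1. Condition (c2) holds. Here $w_k=y_k+m(\mathrm{In}_k)\ge\tau$. By (3.5), the right side of (3.6) is at most $1-\frac32gw_k+g\tau\le1-\delta$. So (G) holds.
2. Condition (c1) holds and $Y_k>0$. Then $Y_k\ge\tau$. No option with positive amount has target $k$, so $E_k\le0$. The right side of (3.6) is at most $1-g\tau$, and (G) holds.
3. Condition (c1) holds and $Y_k=0$. Then $y'_k=0$ and $S'_k\le1+g\alpha+g\tau\le1+\kappa/2$. So (F) holds.

Lemma 2 now yields a schedule of makespan at most $2-\delta$. Finally, $m(O)\le n$, and both $1/\tau$ and $1/\mu$ are polynomial in $1/\kappa$. Hence all steps run in the claimed time. □

## 4. INSTANCES WITH A RATIO BELOW 2

It remains to find a target makespan and an interval free of job sizes.

**Theorem 8.** *There is a polynomial time algorithm for the restricted assignment problem with approximation ratio $2-\Omega((d+1)^{-17})$, where $d$ is the number of distinct job sizes larger than $OPT/2$.*

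*Proof.* For an integer target $T\ge\max_jp_j$, divide all sizes by $T$. Take a longest open interval $(a,b)\subseteq(1/2,1)$ that contains no size, and set $q:=a$ and $H:=(a+b)/2$. Then $\kappa\ge1/(4n+4)$. If the linear program is infeasible, then $OPT>T$. Otherwise Theorem 3 returns a schedule in polynomial time.

Run a binary search that maintains an integer $L<OPT$ and an integer $T$ for which a schedule was returned. Start with $L=\max_jp_j-1$ and $T=\sum_jp_j$. At the end, $T=L+1\le OPT$.

If $T\le\frac34OPT$, the makespan of the schedule is at most $2T\le\frac32OPT$. Otherwise, at most $d$ distinct scaled sizes lie in $(2/3,1)$. Then $\kappa\ge1/(6d+6)$, and the claim follows from Theorem 3. □

**Corollary 9.** *Each of the following cases of the restricted assignment problem has a polynomial time approximation algorithm whose ratio is a constant smaller than 2:*

1. *instances with at most $d$ distinct sizes, for any fixed $d$,*
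2. *instances in which any two distinct sizes differ by a factor of at least $1+\varepsilon$, for any fixed $\varepsilon>0$.*

*Proof.* In both cases, a bounded number of distinct sizes lie in $(OPT/2,OPT]$. □

The second case does not yield a result for general instances by rounding the sizes. Such rounding can lose a factor $1+\varepsilon$, which is more than our algorithm gains.

## APPENDIX A. DEFERRED PROOF

### A.1. Proof of Lemma 7.

We first make all values multiples of $2^{-s}$. Choose $e_0\ge s$ minimal with $3|P|\,2^{-e_0}\le2^{-s}$, and round every value down to a multiple of $2^{-e_0}$. This changes each coordinate of $\sum_o\xi_ou_o$ by at most $2^{-s}$.

For $e=e_0,\dots,s+1$, consider the options whose current value is an odd multiple of $2^{-e}$. Apply Theorem 1 to their vectors $u_o/3$, and add $\varepsilon_o2^{-e}$ to their values. The values stay nonnegative and become multiples of $2^{-(e-1)}$, at an error of at most $3K2^{-e}$. The total error so far is at most $(3K+1)2^{-s}$.

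Represent each value by the corresponding number of *tokens* of weight $2^{-s}$, each carrying the vector of its option. There are at most $2^s\xi(P)+|P|$ tokens. By the bound on the indicator coordinates, every machine of $W$ is touched by at most $3K+2$ tokens.

Join two tokens by an edge if they touch a common machine of $W$. This graph has maximum degree less than $2(3K+2)$. A greedy edge coloring therefore partitions its edges into $s=4(3K+2)$ matchings.

We perform rounds $e=1,\dots,s$. At the start of round $e$, every remaining token has weight $2^{e-1-s}$. Pair the remaining tokens that are joined in the $e$-th matching. A pair with vectors $u$ and $u'$ contributes the vector $u-u'$, and an unpaired token contributes its own vector. These vectors have norm at most 6, so Theorem 1 gives signs with discrepancy at most $6K$.

In a pair, keep the first token if the sign is positive and the second token otherwise. Keep an unpaired token if its sign is positive. Double the weight of every token that is kept. The weighted sum of the vectors changes by exactly $2^{e-1-s}$ times the signed sum. So the error over all rounds is at most $6K$.

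After round $s$, all remaining tokens have weight 1. No two of them are adjacent, since every edge has lost an endpoint by the end of its round. Let $n_o$ be the number of remaining tokens of option $o$. Then each machine of $W$ is touched by at most one token, and the total error is at most $(3K+1)2^{-s}+6K\le C$. □
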